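\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rk}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\Gcat}[1]{\cat{$\bm G$-#1}}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\nerve}{\mathrm N}
\newcommand{\Q}{\mathrm Q}
\newcommand{\R}{\mathrm R}
\newcommand{\CX}{\mathrm C_X}
\newcommand{\sat}{{\mathrm{sat}}}
\newcommand{\hphi}{{\mathrm h\varphi}}
\newcommand{\id}{\mathrm{id}}
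\newcommand{\ev}{\mathrm{ev}}
\newcommand{\blank}{{\textup{--}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\title[On saturated resolutions of parsummable categories]{On saturated resolutions and the global homotopy theory of symmetric monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenz proved that symmetric monoidal categories and Schwede's \emph{parsummable categories} have the same $G$-global homotopy theory for every discrete group $G$. We give a short proof of this theorem. Its main step replaces a parsummable category by a saturated one with the same objects, obtained by formally adjoining new identities and new structure isomorphisms.

Independently of this, we shorten the proof of Lenz's comparison between parsummable categories and parsummable simplicial sets.
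\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
By theorems of Thomason \cite{thomason} and Mandell \cite{mandell}, small symmetric monoidal categories suffice to model all connective spectra, and even all coherently commutative monoids in spaces. Schwede's \emph{global algebraic $K$-theory} \cite{schwede}, which records equivariant information for all finite groups at once, starts from a different kind of input. In a \emph{parsummable category} every object has a finite support in $\omega=\{1,2,\dots\}$, objects can be moved along injections $\omega\to\omega$, and objects with disjoint supports can be added in a strictly commutative way. A permutative category $\mathscr C$ enters this theory through a parsummable category $\Phi(\mathscr C)^\sat$.

\subsection*{The comparison theorems}
Lenz showed that nothing is lost in this passage, even in the presence of an action of an arbitrary discrete group $G$ \cite[Theorem~6.9]{lenz}. Our purpose is to give a simpler proof of his result.

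\begin{introthm}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]\label{thm:A}
The functor
\[\Phi(\blank)^\sat\colon\Gcat{PermCat}\to\Gcat{ParSumCat}\]
is a homotopy equivalence for the $G$-global weak equivalences. The same holds for the induced functor on small symmetric monoidal $G$-categories.
\end{introthm}

We also reprove its companion \cite[Theorem~5.8]{lenz}. The two results are used together in \cite{g-global} to obtain global versions of the theorems of Thomason and Mandell.

\begin{introthm}[see Theorem~\ref{thm:nerve}]\label{thm:B}
The nerve $\Gcat{ParSumCat}\to\Gcat{ParSumSSet}$ is a homotopy equivalence for the $G$-global weak equivalences.
\end{introthm}

\subsection*{The new argument}
In Theorem~\ref{thm:A}, weak equivalences are tested on categorical homotopy fixed points in the source, but on strict fixed points in the target. The two tests agree for \emph{saturated} parsummable categories. The difficulty is therefore to make a parsummable category $\C$ saturated without changing the homotopy types of its strict fixed points. In \cite[Sections~2--5]{lenz} this is done by passing to parsummable simplicial sets, returning through a parsummable category of simplices, and analyzing both kinds of fixed points of the latter.

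We instead keep the objects of $\C$ and adjoin a formal isomorphism $x\to y$ for each bijection $\supp(x)\to\supp(y)$ that carries $x$ to $y$. In particular, every object gets a new identity, so that none of the old morphisms is invertible any more. In the resulting category $\Q\C$ a group can act on an object only by permuting its support, and this makes $\Q\C$ saturated. On the other hand, the old morphisms provide cones on the slices of the projection $\Q\C\to\C$, so the projection is a weak equivalence on all fixed points by Quillen's Theorem~A.

Apart from Quillen's theorem, our proof of Theorem~\ref{thm:A} only quotes Schwede's basic constructions and properties of supports, together with Mac Lane's strictification. It uses neither Theorem~\ref{thm:B} nor any other result of \cite{lenz}. It also includes a proof of the comparison up to equivalence of categories that \cite{lenz} imports from \cite{strict}.

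\subsection*{Related work}
The plan of combining saturation with a comparison up to equivalence of categories is Lenz's. Lemma~\ref{lemma:sat} and Proposition~\ref{prop:categorical} are his results \cite{lenz,strict}, and our proofs of them are condensed variants of his. What is new is the resolution $\Q$. Its composition law is borrowed from semigroup theory: it is a many-object form of adjoining an identity, or more precisely of the semilattice sums of Clifford \cite{clifford} and P\l onka \cite{plonka}. For Theorem~\ref{thm:B} we use a cubical version of Lenz's construction, which goes back to \cite{thomason}; there our contribution is only a shorter verification.

We know of no proof of Theorem~\ref{thm:A} other than the original one. The analogue without monoidal structures is treated with model categories in \cite{unstable}, and the later comparison in \cite{genuine} takes Theorem~\ref{thm:A} as an input.

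\subsection*{Outline}
Section~\ref{sec:reminder} collects the definitions and discusses saturation. The resolution $\Q$ is constructed in Section~\ref{sec:resolution}, and Theorem~\ref{thm:A} is deduced in Section~\ref{sec:symmon}. Section~\ref{sec:simplicial}, which is independent of the two preceding sections, proves Theorem~\ref{thm:B}.

\section{A reminder on supports, sums, and saturation}\label{sec:reminder}

\subsection{Parsummable categories}
Let $\M$ be the monoid of injections $\omega\to\omega$. For a set $Y$, the category $EY$ has object set $Y$ and a single morphism $(z,y)\colon y\to z$ for all $y,z\in Y$. Thus $E\M$ is a monoid in $\cat{Cat}$.

By \cite[Proposition~2.6]{schwede}, a strict $E\M$-action on a small category $\C$ amounts to an $\M$-action on its objects together with isomorphisms $u_\circ=u_\circ^x\colon x\to u.x$ satisfying $(uv)_\circ^x=u_\circ^{v.x}v_\circ^x$. The action on morphisms is then $u.f=u_\circ fu_\circ^{-1}$, and a functor is equivariant if and only if it preserves the action on objects and the maps $u_\circ$.

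An object $x$ is \emph{supported on} $A\subset\omega$ if it is fixed by all $u\in\M$ that fix $A$ pointwise, and $\C$ is \emph{tame} if each object is supported on a finite set. In that case each $x$ is supported on a least finite set $\supp(x)$, and the following hold \cite[Proposition~2.13]{schwede}:
\begin{enumerate}
\item[(S1)] $u.x$ and $u_\circ^x$ depend only on the restriction of $u$ to $\supp(x)$;
\item[(S2)] $\supp(u.x)=u(\supp(x))$;
\item[(S3)] $\supp(Fx)\subset\supp(x)$ for every equivariant functor $F$.
\end{enumerate}
An injection $j\colon A\to\omega$ defined on a finite set $A\supset\supp(x)$ extends to an element of $\M$, so by (S1) we may write $j.x$ and $j_\circ\colon x\to j.x$. All of this applies to $\M$-sets $Y$ by considering $EY$.

\begin{defi}
For tame $E\M$-categories $\C,\mathcal D$, let $\C\boxtimes\mathcal D\subset\C\times\mathcal D$ be the full subcategory of pairs of objects with disjoint supports. A \emph{parsummable category} is a tame $E\M$-category $\C$ with an object $0$ of empty support and an equivariant functor $+\colon\C\boxtimes\C\to\C$ that is strictly associative and commutative with strict unit $0$. Together with the equivariant functors that preserve $0$ and $+$, these form the category $\cat{ParSumCat}$.
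\end{defi}

Equivariance of the sum means that $u.(x+y)=u.x+u.y$ and $u_\circ^{x+y}=u_\circ^x+u_\circ^y$. In particular, $\supp(x+y)\subset\supp(x)\cup\supp(y)$.

Next, we recall the two functors in the statement of Theorem~\ref{thm:A}. Let $\cat{PermCat}$ be the category of small permutative (i.e.\ strictly associative and unital symmetric monoidal) categories and strict symmetric monoidal functors.

\begin{constr}\label{constr:Phi}
The functor $\Phi\colon\cat{PermCat}\to\cat{ParSumCat}$ of \cite[Construction~11.1]{schwede} is given as follows. The objects of $\Phi\mathscr C$ are the sequences $X=(X_i)_{i\in\omega}$ in $\mathscr C$ with $X_i=\bm1$ for almost all $i$. We put $|X|=\bigotimes_iX_i$ and $\Hom(X,Y)=\Hom_{\mathscr C}(|X|,|Y|)$. The sequence $u.X$ has $X_i$ in position $u(i)$ and $\bm1$ outside of $\im(u)$, and $u_\circ\colon|X|\to|u.X|$ is the coherence isomorphism reordering the factors. Thus $\supp(X)=\{i:X_i\neq\bm1\}$. The sum $X+Y$ merges two disjointly supported sequences, and the sum of $f\colon X\to X'$ and $g\colon Y\to Y'$ is
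\[|X+Y|\cong|X|\otimes|Y|\xrightarrow{f\otimes g}|X'|\otimes|Y'|\cong|X'+Y'|,\]
where the outer maps again reorder the factors. Note that $|\blank|\colon\Phi\mathscr C\to\mathscr C$ is a natural equivalence of underlying categories.
\end{constr}

\begin{constr}
For a parsummable category $\C$, we let $E\M$ act on $\Fun(E\M,\C)$ diagonally, through $\C$ and through right multiplication on $E\M$. Explicitly,
\begin{equation}\label{eq:sat}
(u.F)(v)=u.F(vu)\qquad\text{and}\qquad(u_\circ^F)_v=u_\circ\circ F(vu,v).
\end{equation}
The \emph{saturation} $\C^\sat$ is the full subcategory of finitely supported objects. It is parsummable under the pointwise sum, and the inclusion of constant functors is a natural morphism $s\colon\C\to\C^\sat$ in $\cat{ParSumCat}$. This construction is due to Lenz and appears in \cite[Section~7]{schwede}.
\end{constr}

A morphism is a \emph{categorical equivalence} if its underlying functor is an equivalence. As $E\M$ is a contractible groupoid, the evaluation $\ev_1\colon\C^\sat\to\C$ is fully faithful. Since $\ev_1s=\id$, both $\ev_1$ and $s$ are equivalences of categories.

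\subsection{\texorpdfstring{$\bm G$}{G}-global weak equivalences}
From now on $G$ is an arbitrary discrete group, and the prefix $\bm G$ denotes categories of $G$-objects. Functors and natural transformations pass to $G$-objects without change of notation. A functor is a \emph{weak homotopy equivalence} if its nerve is one.

For a $G$-category $\mathscr C$ and a homomorphism $\varphi\colon H\to G$ we write $\mathscr C^\hphi=\Fun(EH,\varphi^*\mathscr C)^H$. By evaluating on the object $1$ and the morphisms $(1,h)$, we identify its objects with the pairs $(x,\rho)$ of an object $x\in\mathscr C$ and isomorphisms
\begin{equation}\label{eq:cocycle}
\rho_h\colon\varphi(h).x\to x\qquad\text{such that}\qquad\rho_{hk}=\rho_h\circ\varphi(h).\rho_k.
\end{equation}
Its morphisms $(x,\rho)\to(x',\rho')$ are the maps $f\colon x\to x'$ with $f\rho_h=\rho'_h\circ\varphi(h).f$ for all $h$. Such data can be transported along isomorphisms and lifted along fully faithful functors, so $(\blank)^\hphi$ sends categorical equivalences to equivalences.

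A finite subgroup $H\subset\M$ is \emph{universal} if every finite $H$-set embeds equivariantly into $\omega$. Every finite group $H$ is isomorphic to a universal one, as we see by identifying $\omega$ with the disjoint union of countably many copies of each orbit $H/L$. Given $\varphi\colon H\to G$, we write $(\blank)^\varphi$ for the fixed points under $\{(h,\varphi(h)):h\in H\}\subset\M\times G$.

\begin{defi}
A map $f$ of $G$-categories, or of permutative or symmetric monoidal $G$-categories, is a \emph{$G$-global weak equivalence} if $f^\hphi$ is a weak homotopy equivalence for all finite groups $H$ and all $\varphi\colon H\to G$.

A map $f$ of $G$-parsummable categories is a \emph{$G$-global weak equivalence} if $f^\varphi$ is a weak homotopy equivalence for all universal $H\subset\M$ and all $\varphi\colon H\to G$.
\end{defi}

A functor between categories with weak equivalences is \emph{homotopical} if it preserves them. It is a \emph{homotopy equivalence} if in addition there is a homotopical functor in the other direction such that both composites are linked to the identities by zig-zags of natural weak equivalences. It then induces an equivalence of $\infty$-categorical localizations.

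\subsection{Saturated categories}
If $\C$ is $G$-parsummable, then $\C^\hphi$ will always be formed from its underlying $G$-category. There is a natural functor
\[\lambda\colon\C^\varphi\to\C^\hphi,\qquad x\mapsto\big(x,\;h_\circ\colon\varphi(h).x\to h.\varphi(h).x=x\big),\qquad f\mapsto f.\]
It is fully faithful, because a map $f$ between fixed objects is fixed precisely when $h_\circ\circ\varphi(h).f\circ h_\circ^{-1}=f$ for all $h$.

\begin{defi}
We call $\C$ \emph{saturated} if $\lambda$ is essentially surjective for all universal $H\subset\M$ and all $\varphi\colon H\to G$.
\end{defi}

The preceding discussion immediately gives:

\begin{lemma}\label{lemma:detect}
A map between saturated $G$-parsummable categories is a $G$-global weak equivalence if and only if its underlying map of $G$-categories is. In particular, this is the case if it is a categorical equivalence.\qed
\end{lemma}

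\begin{lemma}\label{lemma:sat}
If $\C$ is a $G$-parsummable category, then $\C^\sat$ is saturated.
\end{lemma}
\begin{proof}
As $\ev_1^\hphi$ is an equivalence, it suffices to find for each $(x,\rho)\in\C^\hphi$ an $F\in(\C^\sat)^\varphi$ with $\ev_1^\hphi\lambda(F)=(x,\rho)$.

Write $\tilde h=(h,\varphi(h))$ and $\theta_h=\rho_hh_\circ^{-1}\colon\tilde h.x\to x$. By (\ref{eq:cocycle}),
\[\theta_h\circ\tilde h.\theta_k=\rho_h\circ\varphi(h).\rho_k\circ k_\circ^{-1}h_\circ^{-1}=\theta_{hk}.\]
Hence there is a functor $K\colon EH\to\C$ with $K(h)=\tilde h.x$ and $K(1,h)=\theta_h$ that turns left multiplication by $h$ into the action of $\tilde h$.

Choose a free $H$-orbit $S\subset\omega$. Then $H$ acts freely by precomposition on the set $\Inj(S,\omega)$ of injections. So there is a map $r\colon\M\to H$, depending only on restrictions to $S$, with $r(vh)=h^{-1}r(v)$ and $r(1)=1$. The functor $F=K\circ Er$ is $\varphi$-fixed by equivariance of $K$ and $r$, and it is supported on the finite set $S\cup\bigcup_h\supp K(h)$ by (S1). Finally, $F(1)=x$, and by (\ref{eq:sat}) the component of $h_\circ\colon\varphi(h).F\to F$ at $1$ is
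\[h_\circ\circ\varphi(h).F(h,1)=\tilde h.K(h^{-1},1)\circ h_\circ=K(1,h)\circ h_\circ=\rho_h.\qedhere\]
\end{proof}

\section{The saturated resolution}\label{sec:resolution}
The map $s\colon\C\to\C^\sat$ generally changes the homotopy types of the fixed points. In this section we construct a saturated replacement that does not.

\begin{constr}
Let $\C$ be a parsummable category. A \emph{relabelling} $x\to y$ is a bijection $j\colon\supp(x)\to\supp(y)$ with $j.x=y$. Under composition of bijections, these form a groupoid $\R\C$ with the same objects as $\C$. By (S2), each $u\in\M$ restricts to a relabelling $[u]\colon x\to u.x$, and all relabellings arise in this way.

We make $\R\C$ parsummable. On objects we keep the action, zero, and sum of $\C$, and as structure isomorphisms we take the maps $[u]$. Two relabellings $x\to x'$ and $y\to y'$ with $(x,y),(x',y')\in\C\boxtimes\C$ have disjoint domains and disjoint images. They are therefore restrictions of a common $w\in\M$, and we define their sum by
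\[[w]+[w]=[w]\colon x+y\to w.(x+y)=x'+y'.\]
This does not depend on $w$, as $\supp(x+y)\subset\supp(x)\cup\supp(y)$. The formula shows that the sum is functorial, unital, commutative, and equivariant. It is associative because three pairwise summable relabellings also have a common extension.

By (S1) and the identity $w_\circ^{x+y}=w_\circ^x+w_\circ^y$, the rule $[u]\mapsto u_\circ$ defines a morphism of parsummable categories $\R\C\to\C$ that is the identity on objects.
\end{constr}

\begin{constr}
Let $\Q\C$ have the same objects as $\C$, with the same action, zero, and sum, and put
\[\Hom_{\Q\C}(x,y)=\Hom_{\R\C}(x,y)\amalg\Hom_\C(x,y).\]
We call the elements of the second summand \emph{ordinary}, and we write $\bar f$ for the one given by $f\colon x\to y$. Set $\pi[u]=u_\circ$ and $\pi\bar f=f$. The identities, the structure isomorphisms, and composites and sums of two relabellings are those of $\R\C$. If at least one of $a,b$ is ordinary, then we define
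\[b\circ a=\overline{\pi(b)\circ\pi(a)}\qquad\text{and}\qquad a+b=\overline{\pi(a)+\pi(b)}\]
whenever $a,b$ are composable or summable, respectively.

For a morphism $F\colon\C\to\mathcal D$, we let $\Q F$ agree with $F$ on objects and send $[u]$ to $[u]$ and $\bar f$ to $\overline{Ff}$. This is well-defined by (S3).
\end{constr}

\begin{lemma}
This defines an endofunctor $\Q$ of $\cat{ParSumCat}$ and a natural transformation $\pi\colon\Q\Rightarrow\id$.
\end{lemma}
\begin{proof}
By construction, $\pi$ preserves identities, structure isomorphisms, composites, and sums. The laws for the structure isomorphisms and the law $\id+\id=\id$ only involve $\R\C$. Each remaining axiom (associativity and unitality of $\circ$ and $+$, commutativity of $+$, and the interchange law) is an equation in which the same variable morphisms occur on both sides. If they are all relabellings, it holds because it holds in $\R\C$. Otherwise both sides are ordinary, and they agree because they have the same image under $\pi$. Thus $\Q\C$ is parsummable. The defining formulas show that $\Q F$ preserves all the structure, is functorial in $F$, and satisfies $\pi\circ\Q F=F\circ\pi$.
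\end{proof}

\begin{warn}
The assignment $f\mapsto\bar f$ is not a functor, since $\overline{\id_x}$ is merely an idempotent. For example, if $\C$ is an abelian group $A$, viewed as a one-object category with trivial $E\M$-action, then $\Q\C$ is the monoid $\{1\}\amalg A$, whose only invertible element is the new identity $1$.
\end{warn}

\begin{thm}\label{thm:Q}
Let $\C$ be a $G$-parsummable category.
\begin{enumerate}
\item The map $\pi\colon\Q\C\to\C$ is a $G$-global weak equivalence.
\item $\Q\C$ is saturated.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a universal subgroup $H\subset\M$ and a homomorphism $\varphi\colon H\to G$.

(1) By Quillen's Theorem~A \cite[\S1]{quillen}, it suffices to show that the slice $\pi^\varphi\downarrow c$ has contractible nerve for each $c\in\C^\varphi$. Its objects are the pairs $(x,f)$ with $f\colon x\to c$ in $\C^\varphi$, and its morphisms $(x,f)\to(x',f')$ are the maps $a\colon x\to x'$ in $(\Q\C)^\varphi$ with $f'\pi(a)=f$.

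As $\M\times G$ acts on ordinary morphisms just as it does in $\C$, the map $\bar f$ is $\varphi$-fixed whenever $f$ is. So it defines a morphism $\bar f\colon(x,f)\to(c,\id_c)$ of the slice. For $a$ as above we have
\[\overline{f'}\circ a=\overline{f'\pi(a)}=\bar f.\]
These morphisms therefore form a natural transformation from the identity of $\pi^\varphi\downarrow c$ to a constant functor, which contracts the nerve.

(2) Let $(x,\rho)\in(\Q\C)^\hphi$ and $A=\supp(x)$. Any composite involving an ordinary morphism is ordinary, and hence not an identity. The isomorphisms $\rho_h\colon\varphi(h).x\to x$ are therefore relabellings. The $G$-action changes neither supports, by (S3), nor the bijections underlying relabellings. So the $\rho_h$ are permutations of $A$, and (\ref{eq:cocycle}) says that they make $A$ into an $H$-set.

As $H$ is universal, there is an injection $j\colon A\to\omega$ with $hj=j\rho_h$ for all $h\in H$. The object $y=j.x$ is then $\varphi$-fixed, since
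\[h.\varphi(h).y=(hj).\varphi(h).x=j.\big(\rho_h.\varphi(h).x\big)=j.x=y.\]
The same equation $j\rho_h=hj$ says that the relabelling $j\colon x\to y$ is an isomorphism $(x,\rho)\to\lambda(y)$.
\end{proof}

\begin{rk}
In particular, $\Q$ is homotopy inverse to the inclusion of the saturated objects into $\Gcat{ParSumCat}$, cf.\ \cite[Theorem~5.9]{lenz}. The resolution used there is only \emph{weakly} saturated, in that $\lambda$ is just a weak homotopy equivalence. We have no need for this intermediate notion.
\end{rk}

\section{The comparison with symmetric monoidal \texorpdfstring{$G$}{G}-categories}\label{sec:symmon}

\subsection{A categorical comparison}
We first invert $\Phi$ up to categorical equivalence, recovering \cite[Theorem~3.1]{strict}. No group actions or homotopy theory are involved here. The tensor product below follows the familiar one on Grothendieck constructions over finite sets and injections, cf.\ \cite{solberg}.

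\begin{constr}
Write $\bm m=\{1,\dots,m\}$ and let $t\in\M$ be the shift $i\mapsto i+1$. For a parsummable category $\C$, the category $\Sigma\C$ has as objects the pairs $(m,x)$ with $m\ge0$ and $x\in\C$ supported on $\bm m$. Its morphisms $(m,x)\to(m',x')$ are the maps $x\to x'$ in $\C$. Thus forgetting $m$ is a natural equivalence of categories $\Sigma\C\to\C$. For $f\colon(m,x)\to(m',x')$ and $g\colon(n,y)\to(n',y')$ we set
\[(m,x)\otimes(n,y)=(m+n,x+t^m.y),\qquad f\otimes g=f+(t^{m'})_\circ\, g\,(t^m)_\circ^{-1}.\]
Since $+$ is associative, unital, and equivariant, $\otimes$ is strictly associative with strict unit $(0,0)$.

Given injections $j\colon\bm m\to\omega$ and $k\colon\bm n\to\omega$ with disjoint images, let $\langle j,k\rangle\colon\{1,\dots,m+n\}\to\omega$ be their concatenation. By equivariance of the sum, $\langle j,k\rangle_\circ$ is the map $j_\circ+k_\circ(t^m)_\circ^{-1}\colon x+t^m.y\to j.x+k.y$. If $j',k'$ are such injections for $m',n'$, we therefore get
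\begin{equation}\label{eq:tensor}
\langle j',k'\rangle_\circ\,(f\otimes g)\,\langle j,k\rangle_\circ^{-1}=j'_\circ fj_\circ^{-1}+k'_\circ gk_\circ^{-1}.
\end{equation}
Applied to the block transpositions $\chi=\langle t^n,1\rangle$, this shows that the maps $\chi_\circ\colon(m,x)\otimes(n,y)\to(n,y)\otimes(m,x)$ are natural. We take them as the symmetry. For permutations $\sigma,\tau$ we have $\sigma_\circ\tau_\circ=(\sigma\tau)_\circ$ and $\sigma_\circ\otimes\tau_\circ=\langle\sigma,t^m\tau\rangle_\circ$. So the symmetry axioms follow from the corresponding identities between block permutations, and every coherence isomorphism of $\Sigma\C$ is $\sigma_\circ$ for the corresponding block permutation $\sigma$. By (S3) we obtain a functor $\Sigma\colon\cat{ParSumCat}\to\cat{PermCat}$.
\end{constr}

\begin{prop}\label{prop:categorical}
There are an endofunctor $\Theta$ of $\cat{ParSumCat}$ and natural categorical equivalences
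\[\mu\colon\Sigma\Phi\mathscr C\to\mathscr C\qquad\text{and}\qquad\Phi\Sigma\C\xleftarrow{\ p\ }\Theta\C\xrightarrow{\ q\ }\C\]
in $\cat{PermCat}$ and $\cat{ParSumCat}$, respectively.
\end{prop}
\begin{proof}
Let $\mu$ be the equivalence $(m,X)\mapsto|X|$, $f\mapsto f$. Forming $X+t^m.Y$ does not reorder any factors different from $\bm1$, so $\mu$ strictly preserves tensor products of objects and morphisms. It also preserves the unit, and it sends $\chi_\circ$ to the coherence isomorphism exchanging $|X|$ and $|Y|$, which is the symmetry of $\mathscr C$.

Now let $X=((m_i,x_i))_{i\in\omega}$ be an object of $\Phi\Sigma\C$, with $|X|=(m,x)$. We identify
\[D(X)=\{(i,a):i\in\omega,\ 1\le a\le m_i\}\]
with $\bm m$ by means of the lexicographic order. Each $u\in\M$ yields a bijection $\hat u\colon D(X)\to D(u.X)$, $(i,a)\mapsto(u(i),a)$. By our description of the coherence isomorphisms, $u_\circ^X$ is the map $\hat u_\circ^x$ of $\C$.

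An object of $\Theta\C$ is a pair $(X,j)$ of such an $X$ and an injection $j\colon D(X)\to\omega$. We let $u.(X,j)=(u.X,uj\hat u^{-1})$, so that $\supp(X,j)=\supp(X)\cup\im(j)$. For disjointly supported objects, $D(X+Y)$ is the disjoint union of $D(X)$ and $D(Y)$, and we put $(X,j)+(Y,k)=(X+Y,j\cup k)$. The zero object is $(0,\varnothing)$. The morphisms $(X,j)\to(X',j')$ are the morphisms $X\to X'$ of $\Phi\Sigma\C$, and composites, sums, and structure isomorphisms are taken from there. Then $\Theta\C$ is parsummable, and $p(X,j)=X$ defines a morphism that is fully faithful and surjective on objects.

We define $q(X,j)=j.x$ and $q(f)=j'_\circ fj_\circ^{-1}$. This functor is also fully faithful and surjective on objects, and it preserves $0$. It is equivariant because
\[q(u.(X,j))=(uj\hat u^{-1}).\hat u.x=u.j.x,\qquad q(u_\circ)=(uj\hat u^{-1})_\circ\,\hat u_\circ\,j_\circ^{-1}=u_\circ.\]
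Finally, the coherence isomorphism $|X|\otimes|Y|\to|X+Y|$ is $\beta_\circ$ for the block shuffle $\beta$ satisfying $(j\cup k)\beta=\langle j,k\rangle$. Writing $|Y|=(n,y)$, we conclude that $q(X+Y,j\cup k)=\langle j,k\rangle.(x+t^m.y)=j.x+k.y$. Likewise $q(f+g)$ is the left hand side of (\ref{eq:tensor}), and so equals $q(f)+q(g)$. Morphisms of parsummable categories do not change the sets $D(X)$, so all of this is natural in $\C$.
\end{proof}

\subsection{The \texorpdfstring{$\bm G$}{G}-global comparison}
We can now prove Theorem~\ref{thm:A}.

\begin{thm}\label{thm:main}
The functors
\[\Phi(\blank)^\sat\colon\Gcat{PermCat}\rightleftarrows\Gcat{ParSumCat}:\!\Sigma\Q\]
are mutually inverse homotopy equivalences for the $G$-global weak equivalences.
\end{thm}
\begin{proof}
The underlying $G$-category of $(\Phi\mathscr C)^\sat$ is naturally equivalent to $\mathscr C$, so $\Phi(\blank)^\sat$ is homotopical by Lemmas~\ref{lemma:detect} and~\ref{lemma:sat}. Similarly, $\Sigma\C$ is naturally equivalent to $\C$ as a $G$-category, so $\Sigma$ preserves $G$-global weak equivalences between saturated objects by Lemma~\ref{lemma:detect}. By Theorem~\ref{thm:Q}, $\Q$ is homotopical and has saturated values. Hence $\Sigma\Q$ is homotopical.

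For a permutative $G$-category $\mathscr C$ we have the natural zig-zag
\[\Sigma\Q\big((\Phi\mathscr C)^\sat\big)\xrightarrow{\ \Sigma\pi\ }\Sigma\big((\Phi\mathscr C)^\sat\big)\xleftarrow{\ \Sigma s\ }\Sigma\Phi\mathscr C\xrightarrow{\ \mu\ }\mathscr C.\]
Here $\pi$ is a $G$-global weak equivalence between saturated objects, so $\Sigma\pi$ is a $G$-global weak equivalence. So are the other two maps, being categorical equivalences of $G$-categories.

For a $G$-parsummable category $\C$ we have the natural zig-zag
\[(\Phi\Sigma\Q\C)^\sat\xleftarrow{\ p^\sat\ }(\Theta\Q\C)^\sat\xrightarrow{\ q^\sat\ }(\Q\C)^\sat\xleftarrow{\ s\ }\Q\C\xrightarrow{\ \pi\ }\C.\]
The first three maps are categorical equivalences between saturated objects, hence $G$-global weak equivalences by Lemma~\ref{lemma:detect}. The last map is one by Theorem~\ref{thm:Q}.
\end{proof}

Let $\cat{SymMonCat}$ be the category of small symmetric monoidal categories and strong symmetric monoidal functors. Mac Lane's strictification $J\colon\cat{SymMonCat}\to\cat{PermCat}$ is homotopy inverse to the inclusion with respect to the categorical equivalences; see \cite[Section~XI.3]{maclane}, or \cite[Theorem~1.19]{strict} for this formulation.

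\begin{cor}\label{cor:main}
The functor $\Phi(J(\blank))^\sat\colon\Gcat{SymMonCat}\to\Gcat{ParSumCat}$ is a homotopy equivalence for the $G$-global weak equivalences.
\end{cor}
\begin{proof}
On $G$-objects, the zig-zags exhibiting $J$ as a homotopy inverse consist of categorical equivalences, and hence of $G$-global weak equivalences. By $2$-out-of-$3$, $J$ preserves the latter, so it is a homotopy equivalence for them. Now apply the theorem.
\end{proof}

\section{The comparison with parsummable simplicial sets}\label{sec:simplicial}

\subsection{Supports of simplices}
We recall the definitions from \cite[Section~2]{lenz}. If the simplicial monoid $\nerve E\M$ acts on a simplicial set $X$, then the factors of $\M^{n+1}$ give $n+1$ commuting $\M$-actions on $X_n$. We call $X$ a \emph{tame $E\M$-simplicial set} if all of them are tame, and we write $\supp_0(x),\dots,\supp_n(x)$ for the resulting supports. A simplex is \emph{supported on} $T$ if these are all contained in $T$. For $\theta\colon[m]\to[n]$ we have
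\begin{equation}\label{eq:supp}
\supp_i\big((u_0,\dots,u_n).x\big)\subset u_i(\supp_i(x)),\qquad\supp_i(\theta^*x)\subset\supp_{\theta(i)}(x).
\end{equation}
The first inclusion follows from (S2) and (S3). For the second, let $u$ fix $\supp_{\theta(i)}(x)$ pointwise. Then $x$ is fixed by the tuple $(1,\dots,u,\dots,1)$ with $u$ in position $\theta(i)$. Hence $\theta^*x$ is fixed by a tuple with $u$ in position $i$, so $\supp_i(\theta^*x)\subset\im(u)$. It remains to intersect over all such $u$.

By (\ref{eq:supp}), the pairs $(x,y)$ with $\supp_i(x)\cap\supp_i(y)=\varnothing$ for all $i$ form an invariant subcomplex $X\boxtimes Y\subset X\times Y$. \emph{Parsummable simplicial sets} are the commutative monoids for $\boxtimes$. A map $f$ in $\Gcat{ParSumSSet}$ is a \emph{$G$-global weak equivalence} if $f^\varphi$ is a weak homotopy equivalence for all universal $H$ and all $\varphi\colon H\to G$.

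On the nerve of a tame $E\M$-category, $(u_0,\dots,u_n)$ acts by conjugating a chain $x_0\to\dots\to x_n$ with the maps $(u_i)_\circ$. By (S1), the $i$-th support of this chain is $\supp(x_i)$. Thus $\nerve$ preserves $\boxtimes$, and it lifts to a fully faithful functor $\Gcat{ParSumCat}\to\Gcat{ParSumSSet}$. This preserves and reflects $G$-global weak equivalences, as $\nerve$ commutes with fixed points.

\begin{lemma}\label{lemma:yoneda}
Let $Y$ be a tame $E\M$-simplicial set, let $y\in Y_n$ be supported on a finite set $T$, and let $\iota_T\colon T\to\omega$ be the inclusion. There is a unique $E\M$-equivariant map $\tilde y\colon\nerve(E\Inj(T,\omega)\times[n])\to Y$ that restricts to $y$ on $\{\iota_T\}\times\Delta^n$.
\end{lemma}
\begin{proof}
Equivariance forces $\tilde y((j_0,\dots,j_m),\theta)=(u_0,\dots,u_m).\theta^*y$, where $u_i\in\M$ extends $j_i$. By (\ref{eq:supp}), $\theta^*y$ is supported on $T$. As the actions commute, (S1) shows that the value is independent of the choice of each $u_i$. The formula is then visibly simplicial and equivariant.
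\end{proof}

\subsection{A category of cubes}
The following modifies the construction in \cite[Section~3]{lenz}. Using cubes in place of products of simplices lets us index everything by a single finite set.

\begin{constr}
For finite $S\subset\omega$, let $P(S)=E\Inj(S,\omega)\times[1]^S$, with $E\M$ acting by postcomposition on the first factor. This is a tame preorder, in which $(j,z)$ has support $j(S)$ and $e_S=(\iota_S,(1,\dots,1))$ is terminal. For disjoint $S,T$, restriction gives an isomorphism $P(S\cup T)\cong P(S)\boxtimes P(T)$. For $u\in\M$, precomposing both factors with $u^{-1}\colon u(S)\to S$ gives an $E\M$-isomorphism $u_!\colon P(S)\to P(u(S))$, and $u_!(u.e_S)=e_{u(S)}$.

Let $X$ be a parsummable simplicial set. The objects of the category $\CX$ are the pairs $(S,f)$ with $f\colon\nerve P(S)\to X$ an $E\M$-map. A morphism $(S,f)\to(S',f')$ is an $E\M$-functor $\alpha\colon P(S)\to P(S')$ with $f'\alpha=f$, where we identify functors with their nerves. We put $u.(S,f)=(u(S),fu_!^{-1})$ and $u_\circ=u_!$, so that $(S,f)$ has support $S$. Sums are defined by
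\[(S,f)+(T,g)=\big(S\cup T,\ p\mapsto f(p|_S)+g(p|_T)\big),\]
\[(\alpha+\beta)(p)|_{S'}=\alpha(p|_S),\qquad(\alpha+\beta)(p)|_{T'}=\beta(p|_T).\]
These formulas are functorial, associative, and commutative, with unit $(\varnothing,0)$. They are equivariant because the maps $u_!$ commute with restriction. So $\CX$ is parsummable, and it is functorial in $X$ by postcomposition.

Given a chain $(S_0,f_0)\to\dots\to(S_n,f_n)$, write $\alpha_i\colon P(S_i)\to P(S_n)$ for the composites. Since each $e_{S_i}$ is terminal, we can define $\epsilon\colon\nerve\CX\to X$ by sending this chain to
\begin{equation}\label{eq:epsilon}
f_n\big(\alpha_0(e_{S_0})\le\dots\le\alpha_n(e_{S_n})\big).
\end{equation}
This is simplicial because $f_n\alpha_i=f_i$. It preserves zero, and it preserves sums because $e_{S\cup T}$ restricts to $e_S$ and $e_T$. Acting on the chain with $(u_0,\dots,u_n)$ replaces $f_n$ by $f_n(u_n)_!^{-1}$ and $\alpha_i(e_{S_i})$ by
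\[(u_n)_!\,\alpha_i\,(u_i)_!^{-1}(e_{u_i(S_i)})=(u_n)_!\big(u_i.\alpha_i(e_{S_i})\big),\]
so $\epsilon$ is also equivariant. Thus it is a natural map of parsummable simplicial sets.
\end{constr}

We will use Thomason's homotopy colimit theorem \cite[Theorem~1.2]{hocolim} in the following form. Let $F\colon\mathscr D\to\cat{Cat}$ be a functor on a small category, with Grothendieck construction $\int F$. Consider the bisimplicial set
\[B_{k,n}=\coprod_{d_0\to\dots\to d_k}(\nerve F(d_0))_n.\]
Then the map $\eta\colon\operatorname{diag}B\to\nerve\int F$ that sends $(d_\bullet,p_0\to\dots\to p_n)$ to the induced chain on the objects $(d_i,F(d_0\to d_i)(p_i))$ is a weak homotopy equivalence.

\begin{prop}\label{prop:epsilon}
For every $G$-parsummable simplicial set $X$, the map $\epsilon\colon\nerve\CX\to X$ is a $G$-global weak equivalence.
\end{prop}
\begin{proof}
Fix a universal $H$ and $\varphi\colon H\to G$, and write $h_!$ also for the action of $\varphi(h)$ on $X$. By definition, $(S,f)$ is $\varphi$-fixed if and only if $S$ is $H$-invariant and $f$ commutes with all $h_!$. A morphism between such objects is fixed if and only if it commutes with all $h_!$. Let $P(S)^\varphi\subset P(S)$ be the full subcategory of those $p$ with $h_!(h.p)=p$ for all $h$; it contains $e_S$. Then $F(S,f)=P(S)^\varphi$ is a functor on $\mathscr D=\CX^\varphi$, and each $f$ restricts to a map $\nerve P(S)^\varphi\to X^\varphi$.

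The map $\epsilon^\varphi$ factors as $\nerve\mathscr D\to\nerve\int F\to X^\varphi$. The first map is induced by $(S,f)\mapsto((S,f),e_S)$, which is right adjoint to the projection and hence a weak homotopy equivalence. The second is given by (\ref{eq:epsilon}), with arbitrary $p_i\in P(S_i)^\varphi$ in place of $e_{S_i}$. Its composite with $\eta$ is the diagonal of the bisimplicial map
\[B_{k,n}\to X_n^\varphi,\qquad\big((S_0,f_0)\to\dots\to(S_k,f_k),\,p\big)\mapsto f_0(p).\]
As diagonals preserve levelwise weak equivalences, it suffices to show that the fibre of $B_{\bullet,n}$ over each $x\in X_n^\varphi$ is weakly contractible. This fibre is the nerve of the category $\mathscr L$ of triples $(S,f,p)$ with $(S,f)\in\mathscr D$, $p\in(\nerve P(S)^\varphi)_n$, and $f(p)=x$, whose morphisms are the maps $\alpha$ in $\mathscr D$ with $\alpha(p)=p'$.

Choose distinct $H$-fixed elements $a_1,\dots,a_n\in\omega$. Let $T\subset\omega$ be a finite $H$-subset that contains them and supports $x$, and let $\mathscr L_T\subset\mathscr L$ be the full subcategory where $p$ is supported on $T$. As $\mathscr L$ is the filtered union of the $\mathscr L_T$, it is enough to contract each of these.

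The monotone map $r\colon[1]^T\to[n]$, $z\mapsto\sum_iz(a_i)$ is $H$-invariant. It has a monotone section $\sigma$ with $H$-fixed values, sending $i$ to the indicator function of $\{a_1,\dots,a_i\}$. Put $b=(\iota_T,\sigma)\in(\nerve P(T)^\varphi)_n$. If $Y$ is $X$ or $\nerve P(S)$, and $y\in Y_n^\varphi$ is supported on $T$, then Lemma~\ref{lemma:yoneda} gives an $E\M$-map
\[\hat y=\tilde y\circ(\id\times r)\colon\nerve P(T)\to Y\qquad\text{with}\qquad\hat y(b)=y.\]
It commutes with each $h_!$: the $E\M$-maps $\tilde yh_!$ and $h_!\tilde y$ restrict to $h^{-1}.y=h_!(y)$ on $\{\iota_T\}\times\Delta^n$, so they agree by uniqueness. In particular, $(T,\hat x,b)$ is an object of $\mathscr L_T$. Uniqueness also gives $f\hat p=\hat x$ for each object $(S,f,p)$ of $\mathscr L_T$, and $\alpha\hat p=\widehat{\alpha(p)}$ for each morphism $\alpha$. So the maps $\hat p\colon(T,\hat x,b)\to(S,f,p)$ form a natural transformation from a constant functor to the identity of $\mathscr L_T$, as required.
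\end{proof}

\begin{thm}\label{thm:nerve}
The functors
\[\mathrm C_\bullet\colon\Gcat{ParSumSSet}\rightleftarrows\Gcat{ParSumCat}:\!\nerve\]
are mutually inverse homotopy equivalences for the $G$-global weak equivalences.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:epsilon}, $\epsilon\colon\nerve\mathrm C_\bullet\Rightarrow\id$ is a natural $G$-global weak equivalence. Since $\nerve$ reflects these, $\mathrm C_\bullet$ is homotopical. Since $\nerve$ is moreover fully faithful, $\epsilon_{\nerve\C}$ is the nerve of a natural $G$-global weak equivalence $\mathrm C_{\nerve\C}\to\C$.
\end{proof}

\end{document}
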